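\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,esint,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ric}{Ric}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sn}{sn}

\begin{document}

\title[The exact range of the gradient estimate]{The exact range of the gradient estimate for $\Delta_pv+av^q=0$ on a complete Riemannian manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all $p$, $q$ and $s\in[1,\infty]$ for which positive solutions of $\Delta_pv+av^q=0$ satisfy a local Cheng--Yau estimate in $L^s$ on complete $n$-manifolds with $\ric\ge(n-1)K$, $n\ge3$. At the Sobolev exponent the answer changes at $p=(n+2)/3$. Above this value the estimate holds in weak $L^n$, and pointwise away from boundedly many points, for every $K$. At or below it, the full $L^\infty$ estimate holds if $K>0$, while nothing better than $L^p$ holds if $K<0$.
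\end{abstract}
\maketitle

\section{Introduction}

The estimate of Cheng and Yau \cite{CY} controls the logarithmic gradient of a positive harmonic function by the dimension, the radius and a lower Ricci bound. Harnack inequalities and Liouville theorems follow from it at once. This paper determines how far it extends to positive solutions of
\begin{equation}\label{eq}
\Delta_pv+av^q=0,\qquad \Delta_pv=\di(|\nabla v|^{p-2}\nabla v),\quad p>1.
\end{equation}
Throughout, $(M,g)$ is a complete manifold of dimension $n\ge3$ with $\ric\ge(n-1)Kg$, where $K\in\R$. We take $a>0$, and treat $a\le0$ in Remark \ref{rem}. Put
\[
\kappa=\max\{-K,0\},\qquad \rho=\frac{R}{1+\sqrt\kappa R},\qquad q_*=\frac{np}{n-p}-1\quad(q_*=\infty\text{ if }p\ge n).
\]

Wang--Zhang \cite{WZ} proved $\sup_{B_{R/2}}|\nabla v|/v\le C/\rho$ for positive $p$-harmonic functions on $B_R$. He--Wang--Wei \cite[Theorem 1.1, Corollary 1.2]{HWW} obtained this bound for \eqref{eq}, with $C=C(n,p,q)$, when $q<\frac{n+3}{n-1}(p-1)$. The Liouville theorem for $K=0$ holds in the larger range $q<q_*$, by Gidas--Spruck \cite{GS}, Serrin--Zou \cite{SZ} and He--Sun--Wang \cite{HSW1}. The gradient estimate was extended to this range by Lu \cite{Lu} for $p=2$ and by Sun--Wang--Zhang \cite{SWZ} for all $p$. Subcritical generalizations and sharp bounds for entire solutions are in \cite{HSWZ,HW}.

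At $q=q_*$ the Aubin--Talenti solutions on $\R^n$ violate the estimate. What is known there is a Schoen-type bound for $(\sup v)(\inf v)^{p-1}$, due to Zhang \cite{Zh} on $\R^n$ and to He--Sun--Wang \cite{HSW2} when $\ric\ge0$.

For $1\le s\le\infty$, we say that $(G_s)$ \emph{holds} for $(n,p,q,K)$ if for every $R>0$ there is a constant $C$ such that
\begin{equation}\tag{$G_s$}
\Big(\fint_{B_{R/2}(o)}\frac{|\nabla v|^s}{v^s}\Big)^{1/s}\le C\,\frac{1+\sqrt\kappa R}{R}
\end{equation}
for all $M$ as above, all $a>0$ and all positive solutions of \eqref{eq} on $B_R(o)$. For $s=\infty$ the left side is the supremum. Our main result settles every case.

\begin{thm}\label{main}
Let $n\ge3$, $p>1$ and $q,K\in\R$. Then $(G_s)$ holds if and only if $s$ lies in the range given by the following table.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|ccc}
 & K<0 & K=0 & K>0\\ \hline
q<q_* & s\le\infty & s\le\infty & s\le\infty\\
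q=q_*,\ p>\frac{n+2}{3} & s<n & s<n & s<n\\
q=q_*,\ p\le\frac{n+2}{3} & s\le p & s<n & s\le\infty\\
q>q_* & s\le p & s\le p & s\le p
\end{array}
\]
The constant depends only on $n,p,q,s$, except that it also depends on $KR^2$ when $q=q_*$ and $s\ge n$.
\end{thm}

The positive assertions in the first three rows come from pointwise estimates. In the next three theorems $1<p<n$, $v$ is a positive solution of \eqref{eq} on $B_R(o)$, the constant $C$ depends only on $n$ and $p$, and
\[
H=\frac{|\nabla v|}{v}+\big(av^{q+1-p}\big)^{1/p},\qquad \gamma=\frac{n-p}{p-1},\qquad \eps=\frac{n-p}{p}(q_*-q).
\]
Note that $p\le\frac{n+2}3$ means $\gamma\ge2$. The first theorem extends the $L^\infty$ estimate to the Sobolev exponent itself.

\begin{thm}\label{pos}
Let $q=q_*$, $p\le\frac{n+2}{3}$ and $0<KR^2\le1$. Then
\[
\sup_{B_{R/2}(o)}H\le\frac CR\,(KR^2)^{-\frac1{\gamma-2}}\quad(\gamma>2),\qquad
\sup_{B_{R/2}(o)}H\le\frac1R\exp\frac{C}{KR^2}\quad(\gamma=2).
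\]
Up to the value of $C$, these bounds are optimal as $KR^2\to0$.
\end{thm}

The condition $KR^2\le1$ can always be met by decreasing $K$.

\begin{thm}\label{crit}
Let $q=q_*$, and suppose that $p>\frac{n+2}3$ or $K\ge0$. Write $B=B_{R/2}(o)$. Then:
\begin{enumerate}
\item $H\le C\rho^{-1}(v/\inf_Bv)^{1/\gamma}$ on $B$;
\item $|\{H>\lambda\}\cap B|\le C(\lambda\rho)^{-n}|B|$ for all $\lambda>0$;
\item there is a finite set $\Sigma$, with at most $C$ points in any ball of radius $\rho$, such that $H\le C\big(\rho^{-1}+d(\cdot,\Sigma)^{-1}\big)$ on $B$.
\end{enumerate}
\end{thm}

The same argument shows how the subcritical constant degenerates as $q\uparrow q_*$.

\begin{thm}\label{sub}
If $0<\eps\le\frac12$, then
\[
\sup_{B_{R/2}(o)}H\le C\Big(\frac{\eps^{-1/\gamma}}{R}+\sqrt\kappa\,\Theta\Big),\qquad
\Theta=\begin{cases}\eps^{-1/\gamma},&\gamma<2,\\ (\eps^{-1}\log\eps^{-1})^{1/2},&\gamma=2,\\ \eps^{-1/2},&\gamma>2.\end{cases}
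\]
For $K\le0$, both terms are optimal as $\eps\to0$, up to the value of $C$.
\end{thm}

\begin{rem}\label{rem}
\begin{enumerate}
\item The first row of Theorem \ref{main} is the theorem of \cite{SWZ}, and the bound for $s\le p$ is the classical logarithmic Caccioppoli inequality.
\item Theorem \ref{crit}(1) contains $(\sup_Bv)(\inf_Bv)^{p-1}\le C(a\rho^p)^{1-n/p}$. For $K\ge0$ this inequality is due to He--Sun--Wang \cite[Theorem 1.2]{HSW2}, whose Proposition 3.2 is a closely related gradient bound. For $K<0$ the restriction on $p$ is necessary, by Theorem \ref{main}.
\item For $p=2$ the threshold separates $n=3$ from $n\ge4$, as in Brezis--Nirenberg \cite{BN}. Related effects of dimension and curvature on a fixed manifold are well known \cite{Dr,LZ}. Here the constants depend on the metric only through $K$, and collapse is allowed.
\item If $a=0$, or if $a<0$ and $q>p-1$, the $L^\infty$ estimate holds by \cite{WZ,HWW}. If $a<0$ and $q\le p-1$, there is not even an $L^1$ bound independent of $a$. Indeed, on a space form let $v$ depend only on the signed distance $t$ from a totally geodesic hypersurface through $o$, with $v(0)=1$ and $v'(0)=0$. Since $v\ge1$, we have $v^q\le v^{p-1}$, so $v$ exists on a fixed ball. But $v(t)\to\infty$ for $t\ne0$ as $a\to-\infty$.
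\end{enumerate}
\end{rem}

The proofs use $b=v^{-1/\gamma}$, the analogue of the function that Colding \cite{Co} associates with a Green function, and a $P$-function $P\ge|\nabla b|^p$. The differential identity for $P$ is a form of those in \cite{GS,SZ,Ou,CFP,SW,HSW2}. The main new step is an induction over the sublevel sets of $b$. Near an almost maximum of $P$, the function $b$ grows almost linearly, which forces its sublevel components to be bounded. On a bounded component the maximum principle needs no cutoff. It produces an almost maximum at the next scale, and it records the gain or loss due to $K$ and $\eps$.

Section 2 collects the analytic tools and the identities for the linearized operator. Section 3 contains the induction, the proofs of the estimates and the examples.

\section{Preliminaries}

As in \cite{HWW}, solutions are positive $C^1$ weak solutions. They are smooth off $Z=\{\nabla v=0\}$, by \cite{To} and Schauder theory. Write $p'=p/(p-1)$.

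Until the end of Section \ref{sec:est} we fix a real number $N\ge n$ with $N>p$, put
\[
\gamma=\frac{N-p}{p-1},\qquad \eps=p-\frac{(N-p)(q+1-p)}{p},
\]
and \emph{assume} $0\le\eps\le\frac12$. For $N=n$ these are the numbers of the introduction. Other values of $N$ are used only in the proof of Theorem \ref{main} (an auxiliary dimension also appears in \cite{HSWZ}). Constants $c,C>0$ depend only on $N$ and $p$ unless stated otherwise.

We recall four standard facts. The first is the Bishop--Gromov inequality. For the second and third see \cite{SC,HK}. The fourth is Trudinger's weak Harnack inequality \cite{Tr}, which follows from the first two by Moser iteration; see \cite{KM}.

\begin{lem}\label{tools}
Let $B_r=B_r(x)$ with $\kappa r^2\le1$.
\begin{enumerate}
\item $|B_{8r}|\le C|B_r|$, and $|B_t(y)|\ge c(t/r)^N|B_r|$ for $y\in B_r$ and $t\le r$.
\item If $\varphi$ is Lipschitz and has mean $\bar\varphi$ on $B_r$, then
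\[
\Big(\fint_{B_r}|\varphi-\bar\varphi|^{\frac{Np}{N-p}}\Big)^{\frac{N-p}N}\le Cr^p\fint_{B_r}|\nabla\varphi|^p.
\]
\item If $h\ge0$ is locally Lipschitz and $\di(\mathcal A\nabla h)\ge0$ weakly on $B_r$, with $\mathcal A$ measurable, symmetric and uniformly elliptic, then $h(x)^2\le C\fint_{B_r}h^2$. Here $C$ also depends on the ellipticity constants.
\item If $v>0$ and $\Delta_pv\le0$ on $B_{8r}$, then $\fint_{B_{4r}}v^\sigma\le C_\sigma\inf_{B_{4r}}v^\sigma$ for $0<\sigma<N/\gamma$.
\end{enumerate}
\end{lem}

Put $b=v^{-1/\gamma}$. For $t>b(x)$ let $U_t(x)$ be the component of $\{b<t\}$ containing $x$.

\begin{lem}\label{thin}
Let $v$ be a solution on $B_{8r}(x)$, with $\kappa r^2\le1$, and let $T=\sup_{B_{4r}(x)}b$.
\begin{enumerate}
\item $|\{b<t\}\cap B_r(x)|\le C(t/T)^N|B_r(x)|$ for all $t>0$. In particular $T\le C\sup_{B_r(x)}b$.
\item If $|\nabla b|\le1$ on $B_r(x)$ and $b(x)<t\le cr\min\{1,(T/r)^N\}$, then $U_t(x)\subset B_{r/2}(x)$.
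\end{enumerate}
\end{lem}

\begin{proof}
(1) We may take $r=T=1$. Fix a small $\delta>0$. The Caccioppoli inequality and Lemma \ref{tools}(4) give $\fint_{B_2}|\nabla v|^pv^{-1-\delta}\le C\fint_{B_4}v^{p-1-\delta}\le C$ and $\fint_{B_2}v^{(1+\delta)(p-1)}\le C$. By H\"older's inequality, $\fint_{B_2}|\nabla v|^{p-1}\le C$. Test $\Delta_pv\le0$ with $(\lambda-v)_+\eta$, where $\eta$ is a cutoff for $B_1\subset B_2$. For $v_\lambda=\min\{v,\lambda\}$, using also $v_\lambda^p\le\lambda v^{p-1}$, we get
\[
\fint_{B_1}\big(|\nabla v_\lambda|^p+v_\lambda^p\big)\le C\lambda .
\]
Lemma \ref{tools}(2) yields $|\{v>\lambda\}\cap B_1|\le C\lambda^{-N/\gamma}|B_1|$. Take $\lambda=t^{-\gamma}$.

(2) Otherwise $U_t(x)$ contains at least $r/(4t)$ points at distances $0,2t,4t,\dots\le r/2$ from $x$. The balls of radius $t$ about them are disjoint and lie in $\{b<2t\}\cap B_r(x)$. Hence $(t/r)^{N-1}\le C(t/T)^N$, which is false if $c$ is small.
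\end{proof}

Set $\ell=1-\eps/2$ and $\alpha=\gamma q-N=p'(1-\eps)\in[p'/2,p']$. Define $\mu>0$ by $N\ell\mu^\alpha=a\gamma^{1-p}$, and put
\[
G=|\nabla b|^p,\quad f=(\mu/b)^\alpha,\quad P=G+f,\quad S=G+\ell f,\quad X=b|\nabla b|^{p-2}\nabla b.
\]
Since $|\nabla v|^{p-2}\nabla v=-\gamma^{p-1}b^{-N}X$, equation \eqref{eq} reads $\di X=NS$. Moreover
\begin{equation}\label{HP}
cP^{1/p}\le bH\le CP^{1/p}.
\end{equation}
Wherever $P\le1$ we have $|\nabla b|\le1$ and $b\ge\mu$.

Two scalings preserve the form of the equation. Multiplying both $b$ and all distances by $\lambda$ leaves $G$, $f$ and $Kb^2$ unchanged. Multiplying $b$ alone by $\lambda$, which we call \emph{normalizing}, multiplies $P$ by $\lambda^p$ and leaves $H$ and
\[
\mu(x):=\mu\,P(x)^{-1/p-1/\alpha}
\]
unchanged. Normalizing $P(x)=1$ shows that $\mu(x)\le C/H(x)$.

Off $Z$ let $e=\nabla b/|\nabla b|$ and $k=N+\gamma=(N-1)p'$. Define $E=\nabla X-S\,\mathrm{Id}$ and the linearized operator $\Lie$ by
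\[
A=|\nabla b|^{p-2}\big(\mathrm{Id}+(p-2)e\otimes e\big),\quad Y_\psi=\frac{b^2}{p-1}A\nabla\psi,\quad \Lie\psi=b^k\di(b^{-k}Y_\psi).
\]

\begin{lem}\label{boch}
Off $Z$ we have $Y_G=p'(EX+\ell fX)$, $Y_P=p'(EX+\frac\eps2fX)$ and
\begin{equation}\label{LP}
\Lie P\ge c|E|^2+\eps fP+p'(n-1)Kb^2G^{2/p'}.
\end{equation}
If $\phi'(u)=u^{\gamma-1}y(u)$, then $Y_{\phi(b)}=b^\gamma y(b)X$ and
\begin{equation}\label{Lphi}
\Lie\phi(b)=b^\gamma\big(N\ell f\,y(b)+G\,b\,y'(b)\big).
\end{equation}
In particular $\Lie b^{2\gamma}\ge cPb^{2\gamma}$.
\end{lem}

\begin{proof}
We have $Y_{\phi(b)}=b\phi'(b)X$, $Xb=bG$ and $\di X=NS$. This gives \eqref{Lphi} and $Y_f=-\alpha fX$. Next,
\begin{equation}\label{DX}
\nabla X=A\Big(b\nabla^2b+\frac{\nabla b\otimes\nabla b}{p-1}\Big),\qquad\text{so}\qquad\nabla_XX=GX+\frac{Y_G}{p'}.
\end{equation}
The formulas for $Y_G$ and $Y_P$ follow, as does $Y_S=p'(EX+\ell\eps fX)$. Hence
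\[
XS=b^{-1}\la Y_S,\nabla b\ra=p'\big(b^{-1}\la EX,\nabla b\ra+\ell\eps fG\big).
\]
Now use $\di(\nabla_XX)=\tr(\nabla X)^2+X(\di X)+\ric(X,X)$ and $\tr(\nabla X)^2-NS^2=\tr E^2+(N-n)S^2$. We obtain
\begin{align*}
b^k\di(b^{-k}EX)&=\tr E^2+(N-n)S^2+\ric(X,X)+k\ell\eps fG,\\
b^k\di(b^{-k}fX)&=f\big(N\ell f-(\alpha+\gamma)G\big).
\end{align*}
Add $\eps/2$ times the second line to the first. Since $N\ge3$ and $\ell\ge\frac34$,
\[
\frac{N\ell}2\ge1,\qquad k\ell-\frac{\alpha+\gamma}2\ge\frac{3(N-1)p-2N}{4(p-1)}\ge1 .
\]
Finally $A^{-1/2}EA^{1/2}$ is symmetric by \eqref{DX}, so $\tr E^2\ge c|E|^2$. This proves \eqref{LP}.
\end{proof}

The next lemma deals with the critical set. The truncation in its proof is like the one in \cite[Lemma 2.5]{HSW2}. Write $d\nu=b^{-k}\,d\mathrm{vol}$.

\begin{lem}\label{weak}
We have $|Z|=0$ and $E\in L^2_{\rm loc}$. Let $F=P+\phi(b)$ with $\phi\in C^2$, and let $U$ be an open subset of the domain of $v$.
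\begin{enumerate}
\item If $\Omega$ is a union of components of $\{F>\lambda\}\cap U$, and $\eta$ is Lipschitz with compact support in $U$, then
\[
\int_\Omega\eta^2\Lie F\,d\nu\le2\int_\Omega|\eta||Y_F||\nabla\eta|\,d\nu .
\]
\item Let $U$ be relatively compact in the domain, $x\in U$ and $\theta>0$. If $\Lie F\ge0$ a.e.\ on $U\cap\{F>F(x)-\theta\}$, then $F\ge F(x)$ at some point of $\partial U$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $F=G+\Phi(b)$. Since $A$ is positive definite,
\[
\la Y_F,\nabla G\ra\ge-\tfrac14\la Y_{\Phi(b)},\nabla\Phi(b)\ra=-\tfrac14b^2\Phi'(b)^2G.
\]
Let $\zeta_j=\min\{(jG-1)_+,1\}$ and $Z_j=\operatorname{supp}\eta\cap\{1<jG<2\}$, so that $|Z_j|\to0$. Let $\chi$ be either $1$ or $\min\{i(F-\lambda),1\}1_\Omega$, with $i\ge1$. In both cases $\la Y_F,\nabla\chi\ra\ge0$. The function $\zeta_j\chi\eta^2$ is Lipschitz with compact support off $Z$, so integration by parts gives
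\[
\int\zeta_j\chi\eta^2\Lie F\,d\nu\le2\int\zeta_j\chi|\eta||Y_F||\nabla\eta|\,d\nu+O(|Z_j|).
\]
Take $F=P$ and $\chi=1$. Lemma \ref{boch} and Young's inequality bound $\int\zeta_j\eta^2|E|^2d\nu$ uniformly in $j$. Thus $E$, extended by zero to $Z$, is in $L^2_{\rm loc}$.

The formula for $Y_G$ gives $|X||\nabla G|\le C(|E|+f)G$, whence $\int|\eta||X||\nabla\zeta_j|\to0$. Testing $\di X=NS$ with $(1-\zeta_j)\eta$ and letting $j\to\infty$ gives $\int_Z\eta S=0$. As $S>0$, we get $|Z|=0$. Part (1) follows by letting $j\to\infty$ and then $i\to\infty$.

If (2) fails, choose $\lambda\in(F(x)-\theta,F(x))$ with $F<\lambda$ on $\partial U$. For small $\delta>0$ the set $\Omega=U\cap\{F+\delta b^{2\gamma}>\lambda\}$ is nonempty and relatively compact in $U$, and $\Lie(F+\delta b^{2\gamma})>0$ a.e.\ on it. This contradicts (1) with $\eta=1$ on $\Omega$.
\end{proof}

\section{Proof of the main theorems}

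\subsection{Barriers for the linearized operator}
Put $J(u,t)=\int_u^t\tau^{1-\gamma}\,d\tau$. The threshold $\gamma=2$ comes from the behavior of this integral as $u\to0$.

\begin{lem}\label{bar}
For $0<\theta\le\frac14$ there are $c_\theta,C_\theta>0$ with the following property. Suppose that $U=U_t(x)$ is relatively compact in the domain of $v$, that $P\le1$ on $U$, and that $P(x)\ge3\theta$, $t\ge2b(x)$ and $\kappa t^2\le c_\theta$. Let $\Pi=\max_{\partial U}P$.
\begin{enumerate}
\item If $\kappa=0$ or $\gamma<2$, then $\Pi\ge P(x)-C_\theta\kappa t^2$.
\item If $\kappa\mu^\gamma J(\mu,t)\le c_\theta\eps$, then $\Pi\ge P(x)+c_\theta\eps\big((t/b(x))^\gamma-1\big)$.
\item If $K>0$ and $C_\theta b(x)\le t/2$, then $\Pi\ge P(x)+c_\theta Kt^\gamma J(C_\theta b(x),t/2)$.
\end{enumerate}
\end{lem}

\begin{proof}
Constants may depend on $\theta$. On $U$ we have $\mu\le b<t$. In each case we find $\phi$ such that
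\begin{itemize}
\item $\phi\le\phi(b(x))+\theta$ on $[\mu,t]$;
\item $F=P+\phi(b)$ satisfies $\Lie F\ge0$ on $(U\setminus Z)\cap\{P\ge\theta\}$.
\end{itemize}
The first property gives $P\ge\theta$ on $U\cap\{F>F(x)-\theta\}$. Lemma \ref{weak}(2) then yields $\Pi\ge P(x)+\phi(b(x))-\phi(t)$.

(1) If $\gamma<2$, then $\Lie b^2=2b^2(N\ell f+(2-\gamma)G)\ge cPb^2$. So $\phi(u)=C\kappa u^2$ works.

For the other parts let $\phi'(u)=-u^{\gamma-1}e^{m(\mu/u)^\alpha}z(u)$, where $m=2N/(\alpha\theta)$ and $z\ge0$ on $[\mu,t]$. By \eqref{Lphi},
\[
\Lie\phi(b)=b^\gamma e^{mf}\big[(m\alpha G-N\ell)f\,z(b)-G\,b\,z'(b)\big].
\]
The first term in brackets is nonnegative where $G\ge\theta/2$. Where $G<\theta/2$ and $P\ge\theta$, we have $f>\theta/2$ and hence $b\le\Gamma\mu$, with $\Gamma=(2/\theta)^{2/p'}$.

(2) Take $z(u)=c_1\eps\,b(x)^{-\gamma}+C_1\kappa J(u,t)$. Where $G\ge\theta/2$ we have $\Lie\phi(b)\ge C_1\kappa b^2\theta/2$, which outweighs the curvature term in \eqref{LP} if $C_1$ is large. Where $G<\theta/2$ and $P\ge\theta$, we use $\mu^2\le C\mu^\gamma J(\mu,t)$ to get
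\[
\Lie F\ge\tfrac12\theta^2\eps-C\kappa\mu^2-C\mu^\gamma z(\mu)\ge\big(\tfrac12\theta^2-Cc_1-Cc_\theta\big)\eps .
\]
Since $\int_0^tu^{\gamma-1}J(u,t)\,du=t^2/(2\gamma)$, we also have $\phi(\mu)-\phi(b(x))\le Cc_1+C\kappa t^2$. As $\phi$ is nonincreasing, both properties hold for small $c_1$ and $c_\theta$. Integrating $-\phi'\ge c_1\eps b(x)^{-\gamma}u^{\gamma-1}$ over $[b(x),t]$ gives (2).

(3) Take $z(u)=c_1K\int_0^u\xi(\tau)\tau^{1-\gamma}d\tau$, where $\xi$ is continuous, $0\le\xi\le1$, $\xi=0$ on $[0,\Gamma b(x)]$ and $\xi=1$ on $[2\Gamma b(x),\infty)$. Then $\phi$ is nonincreasing, and constant on $(0,\Gamma b(x)]$. So $\Lie\phi(b)=0$ where $b\le\Gamma\mu$. Where $G\ge\theta/2$ we have $\Lie F\ge(c-e^mc_1)Kb^2\ge0$ for small $c_1$. Integrating $-\phi'$ over $[t/2,t]$ gives (3).
\end{proof}

\subsection{Growth of $b$ near an almost maximum of $P$}
Put $f_0=2^{-2-p'}$. A hypothesis on $P$ in a ball includes the assumption that $v$ is a solution there.

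\begin{lem}\label{climb}
For $T\ge2$ and $0<\tau\le\frac14$ there are $L\ge2$ and $\delta\in(0,L^{-2}]$, depending only on $N,p,T,\tau$, with the following property. If
\[
b(x)=1,\qquad P\le1\text{ on }B_L(x),\qquad P(x)\ge1-\delta,\qquad\kappa\le\delta,
\]
then some $y\in B_L(x)$ satisfies $b(y)=T$ and $P(y)\ge1-\tau$. For points with $f(x)\le f_0$ one can take $L=CT\log(T/\tau)$.
\end{lem}

\begin{proof}
All balls are centered at $x$. Let $\vartheta=\tau T^{-2\gamma}$, $F=P+\vartheta b^{2\gamma}$ and $\lambda=1+4^{-\gamma}\vartheta$. Suppose that there is no such $y$. Then $F<1$ on $\{b=T\}\cap B_L$, so
\[
\Omega=\{F>\lambda,\ b<T\}\cap B_L
\]
is a union of components of $\{F>\lambda\}\cap B_L$. Put $h=(F-\lambda)1_\Omega$. On $\Omega$ we have $b>\frac12$, $P\ge\frac34$ and $h\le\vartheta b^{2\gamma}\le1$. For small $\delta$, Lemma \ref{boch} gives
\begin{equation}\label{strict}
\Lie F\ge c(|E|^2+\vartheta+h),\qquad|Y_F|\le CT(|E|+1)\qquad\text{on }\Omega\setminus Z.
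\end{equation}

\emph{Step 1: a lower bound near $x$.} Let $\sigma=(1-4^{-\gamma})\vartheta/7$ and take $\delta\le\sigma$, so that $h(x)\ge6\sigma$. On $B_{c\sigma}$ we have $|b-1|\le\frac12$ and $|f-f(x)|+\vartheta|b^{2\gamma}-1|\le\sigma$. If $G(x)\le4\sigma$, it follows that $h\ge\sigma$ on $B_{c\sigma}$.

If $G(x)>4\sigma$, consider $W=B_{c\sigma}\cap\{F\ge F(x)-\sigma\}\subset\Omega$. On $W$ we have $|G-G(x)|\le2\sigma\le G(x)/2$, where the upper bound for $G$ uses $P\le P(x)+\sigma$. Let $\mathcal A=b^{2-k}G(x)^{2/p-1}A$ on $W$ and $\mathcal A=\mathrm{Id}$ elsewhere. Its ellipticity constants depend only on $N,p$, and $(F-F(x)+\sigma)_+\le h$ is a subsolution of $\di(\mathcal A\nabla\,\cdot\,)$ on $B_{c\sigma}$. By Lemma \ref{tools}(3), $\sigma^2\le C\fint_{B_{c\sigma}}h^2$. In both cases,
\begin{equation}\label{dens}
\int_{B_1}h^2\,d\nu\ge c\,\vartheta^{N+2}|B_1|.
\end{equation}

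\emph{Step 2: exponential growth.} Let $\eta$ be Lipschitz with compact support in $B_L$. By Lemma \ref{weak}(1), \eqref{strict} and the Cauchy--Schwarz inequality,
\begin{equation}\label{gap}
\int\eta^2\,d\omega\le\Lambda^2\int|\nabla\eta|^2\,d\omega
\end{equation}
with $\omega=1_\Omega\nu$ and $\Lambda=CT/\vartheta$.

If $f(x)\le f_0$, then $f\le\frac14$ and $\frac12\le G\le1$ on $\Omega$. We may then test \eqref{strict} with $h\eta^2$, which gives
\[
c\int h^2\eta^2\,d\nu\le\int h^2\la Y_\eta,\nabla\eta\ra\,d\nu\le CT^2\int h^2|\nabla\eta|^2\,d\nu.
\]
So in this case \eqref{gap} holds with $\omega=h^2\nu$ and $\Lambda=CT$.

A linear cutoff in \eqref{gap} shows that $\omega(B_{u+\Lambda})\ge2\omega(B_u)$ for $u+\Lambda<L$. Together with \eqref{dens} and $\kappa L^2\le1$, this gives
\[
c\,2^{(L-1)/\Lambda}\vartheta^{N+2}|B_1|\le\omega(B_L)\le CL^N|B_1| .
\]
This is false for $L=C\Lambda\log(T/\tau)$ with $C$ large.
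\end{proof}

\begin{cor}\label{neck}
There are $L_0\ge2$ and $\delta_0\in(0,\frac14]$ such that the following holds. If $P\le1$ on $B_{8L_0b(x)}(x)$, $P(x)\ge1-\delta_0$, $f(x)\le f_0$ and $\kappa b(x)^2\le\delta_0$, then
\[
U_{2b(x)}(x)\subset B_{L_0b(x)}(x).
\]
\end{cor}

\begin{proof}
Scale so that $b(x)=1$. Lemma \ref{climb} with $\tau=\frac14$ gives $\sup_{B_L(x)}b\ge T$, where $L=CT\log(4T)$. Since $L(T/L)^N\to\infty$ as $T\to\infty$, we can fix $T$ so large that Lemma \ref{thin}(2) applies with $r=L$ and $t=2$.
\end{proof}

\subsection{$L^\infty$ bound of $P$}
Fix $r$ with $\kappa r^2\le1$, and a positive $c_0\le c_{1/4}$, where $c_\theta$ is as in Lemma \ref{bar}. Call $x$ \emph{admissible} if $\kappa=0$, or $\gamma<2$, or
\begin{equation}\label{adm}
\kappa u^\gamma J(u,r)\le c_0\eps\qquad\text{for all }0<u\le\mu(x).
\end{equation}

\begin{prop}\label{lip}
If $v$ is a solution on $B_{2r}(x)$ and $x$ is admissible, then
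\[
P(x)^{1/p}\le\frac Cr\sup_{B_r(x)}b,
\]
with $C$ independent of $c_0$.
\end{prop}

\begin{proof}
Let $L_1,\delta_1$ be given by Lemma \ref{climb} for $T_0=f_0^{-2/p'}$ and $\tau=\delta_0/2$. Let $x_0$ maximize $(r-d(x,\cdot))P^{1/p}$ on $\overline{B_r(x)}$, and normalize so that $P(x_0)=1-\delta_1$. Put
\[
D=\big(1-(1-\delta_1)^{1/p}\big)\big(r-d(x,x_0)\big).
\]
Then $P\le1$ on $B_D(x_0)\subset B_r(x)$, and $rP(x)^{1/p}\le CD$. Also $P(x)\le1$, so $\mu\le\mu(x)$. It suffices to show that, for a small constant $c_2$, the bound
\begin{equation}\label{contra}
b\le c_2D\quad\text{on }B_D(x_0)
\end{equation}
is impossible.

Assume \eqref{contra}, so that $\kappa b^2\le c_2^2$ on $B_D(x_0)$. After scaling, Lemma \ref{climb} gives $x_1\in B_{D/4}(x_0)$ with $b(x_1)=T_0b(x_0)$ and $P(x_1)\ge1-\delta_0/2$. Since $f(x_0)\le1$, we have $f\le T_0^{-\alpha}\le f_0$ wherever $b\ge b(x_1)$. Put $t_j=2^jb(x_1)$ and $U_j=U_{t_j}(x_1)$. We claim that
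\[
t_j\le2c_2D\quad\text{and}\quad U_j\subset B_{L_0t_j}(x_1)\qquad\text{for all }j\ge1 .
\]
For $j=1$ this follows from \eqref{contra} and Corollary \ref{neck}.

Suppose that the claim holds for $j$. Then $U_j\subset B_{D/2}(x_0)$. By admissibility, part (1) or (2) of Lemma \ref{bar} applies at $x_1$ with $\theta=\frac14$. It gives $y\in\partial U_j$ with
\[
P(y)\ge P(x_1)-Cc_2^2\ge1-\delta_0.
\]
By \eqref{contra}, $t_j=b(y)\le c_2D$. Corollary \ref{neck} at $y$ shows that $U_{t_{j+1}}(y)\subset B_{L_0t_j}(y)$. This component contains $\overline{U_j}$, so it equals $U_{j+1}$, and therefore $U_{j+1}\subset B_{2L_0t_j}(x_1)$. This proves the claim, which is absurd because $t_j\to\infty$.
\end{proof}

\subsection{Proofs of the estimates}\label{sec:est}
Let $v$ be a solution on $B_R(o)$, let $r=\rho/16$, and let $x\in B_{R/2}(o)$ be admissible. Then $B_{8r}(x)\subset B_R(o)$. Every $y$ with $P(y)\ge P(x)$ is also admissible. So Proposition \ref{lip} allows us to normalize in such a way that
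\begin{equation}\label{norm}
P\le1\text{ on }B_r(x),\qquad\sup_{B_{4r}(x)}b=cr.
\end{equation}
By \eqref{HP} and Lemma \ref{thin}(1),
\begin{equation}\label{vol}
H\le C/b\text{ on }B_r(x),\qquad|\{b<t\}\cap B_r(x)|\le C(t/r)^N|B_r(x)|\quad(t>0).
\end{equation}
We also note that $|B_{R/2+r}(o)|\le C|B_{R/2}(o)|$, by Bishop--Gromov.

\begin{proof}[\bf Proof of Theorem \ref{crit}]
Here $N=n$ and all points are admissible.

(1) By Proposition \ref{lip}, $H(x)\le Cr^{-1}b(x)^{-1}\sup_{B_r(x)}b$. Choose $x'$ with $d(x,x')\le r$ and $B_r(x')\subset B$. Lemma \ref{thin}(1) at $x'$ gives $\sup_{B_r(x)}b\le C\sup_Bb$.

(2) Sum \eqref{vol} over a maximal $r/2$-separated set $\{x_i\}\subset B$, and use $\sum|B_r(x_i)|\le C|B_{R/2+r}(o)|\le C|B|$.

(3) By \eqref{norm}, \eqref{vol} and Lemma \ref{tools}(1), for $t\le r/4$,
\begin{equation}\label{count}
\text{a $t$-separated subset of $\{b<t\}\cap B_{3r/4}(x)$ has at most $C$ points.}
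\end{equation}
Hence, for $t\le cr$, each component of $\{b<t\}$ meeting $B_{5r/8}(x)$ has diameter at most $Ct$.

Let $y\in B_{r/2}(x)$ with $b(y)\le c'r$, where $c'$ is small. At the other points of $B_{r/2}(x)$ we have $H\le C/r$. Let $z$ minimize $b$ on $U_{2b(y)}(y)$, so that $d(y,z)\le Cb(y)$. Put
\[
t=2b(z),\qquad U=U_t(z),\qquad\varphi=(v-t^{-\gamma})1_U.
\]
Then $t^{-\gamma}<v\le2^\gamma t^{-\gamma}$ on $U$, and $\varphi\ge ct^{-\gamma}$ on $B_{t/4}(z)$. By \eqref{vol} there is a ball $B'=B_{Ct}(z)\supset U$ with $|B'|\ge2|U|$. Lemma \ref{tools}(2) and \eqref{eq} give
\[
c\,t^{-\gamma p}|B'|\le\int\varphi^p\le Ct^p\int|\nabla\varphi|^p=Ct^p\int av^q\varphi\le Ca\,t^{p-\gamma(q+1)}|B'|.
\]
Thus $(\mu/t)^\alpha\ge c$, that is, $b(z)<C_1\mu$.

Let $\Sigma_x$ be a maximal $C_1\mu$-separated subset of $\{b<C_1\mu\}\cap B_{3r/4}(x)$, or the empty set if there is no such $y$. As $\mu\le b(y)\le c'r$, it has at most $C$ points by \eqref{count}, and $d(y,\Sigma_x)\le Cb(y)\le C/H(y)$. Take $\Sigma=\bigcup_i\Sigma_{x_i}$.
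\end{proof}

\begin{proof}[\bf Proof of the estimates in Theorems \ref{pos} and \ref{sub}]
Let $x$ be admissible with $rH(x)$ large, and normalize as in \eqref{norm}. By \eqref{vol} and Lemma \ref{tools}(1), there is $c_3\le1$ such that $\sup_{B_u(x)}b\ge c_3u$ for all $u\le r$. Taking $u=2b(x)/c_3$, we find $x_1\in\overline{B_u(x)}$ with
\[
P(x_1)\ge|\nabla b(x_1)|^p\ge(c_3/2)^p=:3\theta .
\]
On this ball $b\le C/H(x)$. The number $\theta$ does not depend on $c_0$, and we now fix $c_0=\min\{c_{1/4},c_\theta\}$. Let $t=cr$ with $c$ small. By Lemma \ref{thin}(2), $U_t(x_1)=U_t(x)\subset B_{r/2}(x)$. So Lemma \ref{bar} applies at $x_1$, with $\Pi\le1$.

In Theorem \ref{pos} every point is admissible, and Lemma \ref{bar}(3) gives
\[
Kr^\gamma J\big(C/H(x),\,t/2\big)\le C.
\]
For $\gamma>2$ this yields $(rH(x))^{\gamma-2}\le C/(Kr^2)$. For $\gamma=2$ it yields $\log(rH(x))\le C/(Kr^2)$. These are the asserted bounds.

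For Theorem \ref{sub}, suppose that $H(x)\ge C_2(\eps^{-1/\gamma}/r+\sqrt\kappa\,\Theta)$ with $C_2$ large. For $\kappa>0$ and $u\le r$, the quantity $\kappa u^\gamma J(u,r)$ is at most
\[
C(u/r)^\gamma\quad(\gamma<2),\qquad \kappa u^2\log\frac1{\kappa u^2}\quad(\gamma=2),\qquad C\kappa u^2\quad(\gamma>2).
\]
Since $\mu(x)\le C/H(x)$, condition \eqref{adm} holds. Under \eqref{norm} we have $\mu\le\mu(x)$, so Lemma \ref{bar}(2) applies and gives $\eps\,(rH(x))^\gamma\le C$. This is a contradiction for large $C_2$. The estimate follows, since $1/r=16(R^{-1}+\sqrt\kappa)$ and $\eps^{-1/\gamma}\le C\Theta$.
\end{proof}

\begin{proof}[\bf Proof of sufficiency in Theorem \ref{main}]
If $p-1<q<q_*$, there is $N>\max\{n,p\}$ for which $0<\eps\le\frac12$. The preceding proof with this $N$ gives $(G_\infty)$. The range $q\le p-1$ is covered by the theorem of \cite{HWW} quoted in the introduction. For $q=q_*$, use Theorems \ref{pos} and \ref{crit}(2).

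For every $q$, testing \eqref{eq} with $v^{1-p}\eta^p$ gives $\int\eta^p|\nabla\log v|^p\le(p')^p\int|\nabla\eta|^p$. A cutoff for $B_{R/2}(o)\subset B_{R/2+r}(o)$ then yields $(G_p)$.
\end{proof}

\subsection{Optimality}
Now $N=n$. For the metric $dr^2+\psi(r)^2g_{\mathbb S^{n-1}}$, radial solutions satisfy
\begin{equation}\label{ode}
v(r)=v(0)-\int_0^r\big(\psi^{1-n}m\big)^{\frac1{p-1}},\qquad m(r)=\int_0^ra\,\psi^{n-1}v^q .
\end{equation}
This equation makes sense for every continuous $\psi$ that is positive for $r>0$ and nondecreasing near $0$. Multiplying $\psi$ by a constant does not change it. By Gronwall's inequality its solution is unique as long as it is positive. By the Arzel\`a--Ascoli theorem it therefore depends continuously on $\psi$ in the limits taken below.

First let $\psi=\sn_K$ be the warping function of the space form of curvature $K$, with $|K|\le1$. Let $a=v(0)=1$ and $0\le\eps\le\frac12$. On $[0,1]$ we have $|v'|^{p-1}\le r$, hence $v\ge1/p$ and $m\asymp r^n$. In particular $|v'(1)|/v(1)\ge c$. Differentiation verifies the Pohozaev identity
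\begin{equation}\label{poh}
\Big(\frac{|v'|^p}{p'}+\frac{v^{q+1}}{q+1}\Big)\int_0^r\psi^{n-1}-\frac{vm}{q+1}=\int_0^rm^{p'}\psi^{-\gamma-1}(\eps_1+w),
\end{equation}
where $\eps_1=\frac1{q+1}-\frac1{q_*+1}\asymp\eps$ and
\[
w(r)=(n-1)\psi(r)^{-n}\int_0^r\psi(\tau)^{n-1}\big(\psi'(\tau)-\psi'(r)\big)\,d\tau .
\]
We have $w\asymp Kr^2$ for $|K|r^2\le1$, and $w\le-c$ for $\kappa r^2\ge1$. Since $m$ is increasing, \eqref{poh} shows that a first zero $r_0$ of $v$ with $|K|r_0^2\le1$ satisfies
\begin{equation}\label{zero}
r_0^{-\gamma}\le C\eps+C\max\{K,0\}\big(1+J(1,r_0)\big).
\end{equation}

\begin{proof}[\bf Optimality in Theorems \ref{pos} and \ref{sub}]
Let $\eps=0$, let $R$ be large, and let $K=cR^{-\gamma}/J(1,R)$. By \eqref{zero}, $v>0$ on $B_R$. Here $KR^2\asymp R^{2-\gamma}$ if $\gamma>2$, and $KR^2\asymp1/\log R$ if $\gamma=2$. As $\sup_{B_{R/2}}|\nabla v|/v\ge c$, Theorem \ref{pos} is optimal.

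For $K=0$ and small $\eps>0$, \eqref{zero} shows that $v>0$ on $B_R$ with $R=c\eps^{-1/\gamma}$. This accounts for the first term in Theorem \ref{sub}.

For the second term it suffices, by scaling, to show that $v$ has no zero when $-K=\kappa=C_1\Theta^{-2}$, with $C_1$ large and $\eps$ small. Suppose that $r_0$ is a first zero. Choose $r_1=\max\{1,C\sqrt{\eps/\kappa}\}$ so that $\eps_1+w\le w/2$ for $r\ge r_1$. By \eqref{zero},
\[
r_2:=\min\{r_0,\kappa^{-1/2}\}\ge\min\{c\eps^{-1/\gamma},\kappa^{-1/2}\}\ge2r_1.
\]
The left side of \eqref{poh} is positive at $r_0$. Splitting the integral at $r_1$ and dividing by $m(r_1)^{p'}$, we get $\kappa J(r_1,r_2)\le C\eps$. But $J(r_1,r_2)$ is at least $c\kappa^{\gamma/2-1}$, $c\log(1/\eps)$ or $c$, according as $\gamma<2$, $\gamma=2$ or $\gamma>2$. In each case $C_1\le C$, a contradiction.
\end{proof}

The remaining examples are collapsed. The next lemma lets us work with nonsmooth warping functions.

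\begin{lem}\label{smooth}
Let $|K|R^2\le1$ and $D=3R/2$. Let $\psi$ be as in \eqref{ode}, with $\psi''+K\psi\le0$ weakly on $(0,D+1)$. Let $v$ be a positive solution of \eqref{ode} on $[0,R]$, and let $s<\infty$. Then there is a smooth metric on $\mathbb S^n$ with sectional curvature at least $K$, and a positive solution $\tilde v$ of \eqref{eq} on a ball $B_R$, such that
\[
\fint_{B_{R/2}}|\nabla\log\tilde v|^s\ge\frac12\int_0^{R/2}|v'/v|^s\psi^{n-1}\Big/\int_0^{R/2}\psi^{n-1}.
\]
\end{lem}

\begin{proof}
For small $\delta>0$, the function $\min\{\sn_K(r),\delta\psi(r+\delta),\sn_K(D-r)\}$ satisfies the same differential inequality on $(0,D)$. Reflect it oddly at both ends, convolve it with a very narrow even kernel, and multiply by a constant close to $1$. This gives a smooth $\psi_\delta$ with $\psi_\delta''+K\psi_\delta\le0$, equal to $\sn_K(r)$ near $0$ and to $\sn_K(D-r)$ near $D$.

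The function $(\psi_\delta')^2+K\psi_\delta^2$ is monotone on each interval where $\psi_\delta'\ne0$. It is at most $1$ at $0$, at $D$ and at the zeros of $\psi_\delta'$, hence everywhere. So the curvatures $-\psi_\delta''/\psi_\delta$ and $(1-(\psi_\delta')^2)/\psi_\delta^2$ are at least $K$.

As $\delta\to0$, the functions $\psi_\delta/\delta$ are nondecreasing on a fixed interval near $0$ and converge to $\psi$ locally uniformly on $(0,D)$. The solutions of \eqref{ode} with initial value $v(0)$ then converge to $v$ uniformly on $[0,R]$, and their derivatives converge pointwise. Fatou's lemma finishes the proof.
\end{proof}

\begin{proof}[\bf Proof of necessity in Theorem \ref{main}]
By scaling, only the sign of $K$ matters. A counterexample for one value of $K$ serves for all smaller values.

\emph{Failure of $(G_n)$ at $q=q_*$.} The Euclidean solution $V=(1+c\,r^{p'})^{-(n-p)/p}$ has $r|V'|/V\uparrow\gamma$, so $\int_{\R^n}|\nabla\log V|^n=\infty$. This settles $K=0$. If $\gamma<2$, take $K=cR^{-2}$. By \eqref{zero} the radial solution is positive on $B_R$, and it converges to $V$ in $C^1_{\rm loc}$ as $R\to\infty$. Hence $R^n\fint_{B_{R/2}}|\nabla\log v|^n\to\infty$ with $KR^2$ fixed.

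\emph{A criterion for the failure of $(G_s)$, $s>p$.} Fix $\beta\in(0,1]$ and $z\in(0,\beta\gamma)$. Constants may now depend on $\beta,z,s$. For large $R$ put
\[
l=C_1R^{1/(\gamma+1)},\qquad\Psi(r)=\big(1+\beta(\min\{r,l\}-1)\big)\chi(r)\quad(r\ge1),
\]
where $\chi=1$ or $\chi(r)=\cos\frac{r-1}R$. Suppose that $(\psi_j,a_j,v_j)$ solve \eqref{ode}, with $\psi_j\le C$ on $[0,1]$ and
\begin{equation}\label{data}
v_j(1)=1,\quad v_j'(1)\to-z,\quad a_j\to0,\quad\psi_j\to\Psi\text{ uniformly on }[1,R].
\end{equation}
As $R\to\infty$ we have $\int_1^R\Psi^{-\gamma-1}\le(1+o(1))/(\beta\gamma)+CC_1^{-\gamma-1}$. This is less than $1/z$ if $C_1$ is fixed large. So for large $j$ the solution $v_j$ is positive on $[0,R]$, and it converges in $C^1([1,R])$ to $1-z\int_1^r\Psi^{-\gamma-1}$. In particular $|v_j'|/v_j\ge c$ on $[1,2]$, while
\[
\int_0^{R/2}\psi_j^{n-1}\le CR\,l^{n-1}\le CR^p .
\]
If $\psi_j''+K\psi_j\le0$ with $KR^2=\pm1$, Lemma \ref{smooth} gives smooth examples with
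\[
R^s\fint_{B_{R/2}}|\nabla\log\tilde v|^s\ge cR^{s-p}.
\]
Letting $R\to\infty$ disproves $(G_s)$ for all $s>p$ and this sign of $K$. It remains to arrange \eqref{data}.

\emph{The case $q>q_*$, $K=R^{-2}$.} Define $d\in(p,n)$ by $q+1=dp/(d-p)$, and put
\[
\beta=\frac{d-1}{n-1},\qquad z=\frac{d-p}{p-1}<\beta\gamma .
\]
Let $\psi_j=r^\beta$ on $[0,1]$, and $\psi_j=\Psi$ with $\chi=\cos\frac{r-1}R$ for $r\ge1$. Then $\psi_j''+R^{-2}\psi_j\le0$ on $(0,D+1)$ for large $R$. On $[0,1]$, \eqref{ode} is the critical equation in dimension $d$. It has the solutions
\[
v_j(r)=\Big(\frac{1+j}{1+jr^{p'}}\Big)^{(d-p)/p},\qquad a_j=O(1/j),
\]
which satisfy \eqref{data}.

\emph{The case $q=q_*$, $\gamma\ge2$, $K=-R^{-2}$.} Take $\beta=1$, $\chi=1$ and $z\in(n/q_*,\gamma)$; this interval is nonempty since $\gamma q_*=n+p'$. Let $v$ be the radial solution with $a=v(0)=1$ on the space form of curvature $-1/j$. By \eqref{poh} it has no zero, and it converges to $V$ as $j\to\infty$.

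Fix $r_*\ge1$ at which $r|V'|/V>z$. Let $r_j$ be the largest number in $[r_*,\sqrt j]$ such that $r|v'|/v\ge z$ on $[r_*,r_j]$. Then $r_j\to\infty$, and $v\le Cr^{-z}$ on $[r_*,r_j]$. Since $zq_*>n$, it follows that $m(r_j)\le C$, and hence $v(r_j)\le r_j|v'(r_j)|/z\le Cr_j^{-\gamma}$. Now \eqref{poh} gives
\[
j^{-1}J(1,r_j)\le Cv(r_j)m(r_j)\le Cr_j^{-\gamma}.
\]
Because $\gamma\ge2$, we obtain $\kappa_j:=r_j^2/j\le Cr_j^{2-\gamma}/J(1,r_j)\to0$. In particular $r_j<\sqrt j$, so $r|v'|/v=z$ at $r_j$.

On $[0,1]$, the function $v_j(r)=v(r_jr)/v(r_j)$ solves \eqref{ode} with
\[
\psi_j(r)=\sn_{-\kappa_j}(\min\{r,l\}),\qquad a_j=r_j^p\,v(r_j)^{q_*+1-p}\le Cr_j^{-p'} .
\]
Continue it to $r>1$ by \eqref{ode}. Then \eqref{data} holds, and $\psi_j''-R^{-2}\psi_j\le0$ for large $j$. This completes the proof.
\end{proof}

\end{document}
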